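\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ravg}{\Rcal_{\mathrm{AVG}}}
\newcommand{\Rwhp}{\Rcal_{\mathrm{WHP}}}
\newcommand{\Rmin}{\Rcal_{\mathrm{MIN}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{A Short Proof of the Rate-Distortion Theorem for Secrecy Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schieler and Cuff determined how communication rate, secret key rate, and payoff trade off in a Shannon cipher system whose adversary sees a noisy record of the past. A short, self-contained proof of their theorem is given here. It rests on one observation: an observer's posterior on the index of a random codeword is independent of the next column of the codebook. A variance calculation then shows that he cannot predict the next symbol unless he can guess the index. One lemma to this effect, applied once to the key and once to the message, replaces the soft covering lemmas, typical sets, sub-blocks, and martingales of the original analysis. The theorem is obtained in full, with all three payoff criteria, arbitrary disclosure channels, payoffs of $-\infty$, and the cardinality bounds.
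\end{abstract}

\section{Introduction}
Shannon showed in \cite{Shannon} that hiding a source completely takes as much key as the source has entropy. With less key, one can still try to keep the eavesdropper's estimate of the source poor, and Yamamoto \cite{Yamamoto} studied the cipher system from this point of view. Cuff \cite{CuffPartial,CuffFoil} strengthened the eavesdropper by showing him the past symbols of the system before each estimate, an assumption now called \emph{causal disclosure}. For noiseless disclosure and expected payoff, \cite{CuffFoil} gives the optimal tradeoff, with a converse and a sketch of achievability.

The general result is Theorem~1 of ``Rate-Distortion Theory for Secrecy Systems'' by Schieler and Cuff \cite{SC}. It allows noisy disclosure, and it shows that the same region results whether payoff is required on average, with high probability, or at every instant. Its achievability proof imports the soft covering lemma of Wyner \cite{Wyner} in an information-spectrum form \cite{HanVerdu,CuffSynthesis}. The law of the system is approximated by an idealized law. With the help of typical sets, that law is approximated again on sub-blocks of linear size. The payoff on each sub-block is then controlled through the Doob decomposition of a conditional submartingale.

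Later work carried the model to helpers \cite{Satpathy}, cascade networks \cite{CuffCascade}, and noisy broadcast channels \cite{Song}. The analysis in \cite{Song}, for example, again uses soft covering with a sub-block of linear size. We know of no proof of the full theorem other than that of \cite{SC}.

In this work, we keep the code of \cite{SC} and analyze it one symbol at a time. The following example contains the main idea.

\subsection{Guessing the key and predicting a symbol}
\label{sec:example}
Publish a table of independent fair bits $V_t(k)$, with a row for each key $k$ and a column for each time $t$. A player who holds a uniform key $K$ plays row $K$. An adversary sees the first $i-1$ bits through a noisy channel and forms a posterior $q$ on the key. The probability that he assigns to the next bit being $1$ is
\begin{equation*}
\sum_k q(k)V_i(k).
\end{equation*}
Column $i$ played no part in forming $q$. Given $q$, this sum is therefore a weighted average of independent fair bits, with mean $1/2$ and variance $\frac14\sum_k q(k)^2$. Now $\sum_k q(k)^2$ is the chance that a guess drawn from the posterior equals $K$. If the key rate exceeds the mutual information of the channel, the strong converse for channel coding makes this chance exponentially small on average. The next bit is then unpredictable.

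Unpredictability of each symbol does not by itself make the payoff concentrate. In the one-bit secrecy example of \cite{SC}, a single key bit either flips a whole block of fair bits or leaves it alone. Each source bit is uniform given the message, yet an adversary who copies the message is right everywhere with probability $1/2$. To exclude such behavior, we let the observer also see one earlier symbol in full. This costs only a constant factor in the bound, and it makes the fluctuations of the payoff nearly uncorrelated in pairs. Chebyshev's inequality does the rest.

The tools involved are classical. The variance calculation is the one behind the leftover hash lemma and privacy amplification \cite{ILL,BBCM}, with a codebook column as the hash function. Hashing one secret repeatedly with fresh randomness is the idea of the Nisan--Zuckerman generator \cite{NZ}. Our bound on the posterior follows Arimoto's proof of the strong converse \cite{Arimoto}, and we pass from symbols to blocks by the hybrid argument of the next-bit test \cite{Yao}. The contribution here is to combine them in a single lemma that suffices for all of achievability. Each of these steps is proved below.

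\subsection{Organization}
Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:ach} contains the new achievability proof. Section~\ref{sec:conv} gives the converse, whose core is that of \cite{CuffFoil,SC}.

\section{Preliminaries}
\label{sec:prelim}
We use the model of \cite{SC}. Write $[a]=\{1,\ldots,\lfloor a\rfloor\}$, and measure information in bits. The source $X^n$ is i.i.d.\ with law $P_X$. The key $K$ is uniform on $[2^{nR_0}]$ and independent of the source.

\begin{defn}
An $(n,R,R_0)$ code is a pair of channels: an encoder $P_{M|X^nK}$ with output $M\in[2^{nR}]$, and a decoder $P_{Y^n|MK}$.
\end{defn}

The sequences $X^n$ and $Y^n$ pass through independent memoryless disclosure channels $P_{W_x|X}$ and $P_{W_y|Y}$. We write $W=(W_x,W_y)$ for the pair of outputs. The adversary knows the code. His strategy $\sigma=\{P_{Z_i|M,W^{i-1}}\}_{i=1}^n$ produces actions $Z_i$, and the resulting payoffs are
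\begin{equation*}
\pi_i=\pi(X_i,Y_i,Z_i),\qquad \bar\pi=\frac1n\sum_{i=1}^n\pi_i .
\end{equation*}
The alphabets $\Xcal$, $\Ycal$, $\Zcal$ are finite. We write the proof for finite disclosure alphabets as well, and the Appendix checks that this is only a notational convenience.

\begin{defn}
Let $\pi$ be real-valued. A triple $(R,R_0,\Pi)$ of real numbers is achievable under a given criterion if some sequence of $(n,R,R_0)$ codes satisfies the corresponding condition:
\begin{align*}
\textsc{avg}:&\quad \liminf_{n\to\infty}\ \min_\sigma\ \E\,\bar\pi\ge\Pi,\\
\textsc{whp}:&\quad \lim_{n\to\infty}\ \min_\sigma\ \mathbb{P}[\bar\pi\ge\Pi]=1,\\
\textsc{min}:&\quad \liminf_{n\to\infty}\ \min_{i\in[n]}\ \min_\sigma\ \E\,\pi_i\ge\Pi.
\end{align*}
For \textsc{whp}, the value $\pi=-\infty$ is also allowed. The closures of the three sets of achievable triples are $\Ravg$, $\Rwhp$, and $\Rmin$.
\end{defn}

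We record three elementary remarks.
\begin{enumerate}
\item A randomized strategy is a mixture of deterministic ones, so we may take $Z_i$ to be a function of $(M,W^{i-1})$.
\item A real-valued $\pi$ is bounded, so in that case each of \textsc{min} and \textsc{whp} implies \textsc{avg}.
\item The total variation distance $\|P-Q\|=\sup_E|P(E)-Q(E)|$ does not grow under marginalization, and it is unchanged when both laws are extended by the same channel. It bounds $|\E_Pf-\E_Qf|$ whenever $f$ takes values in an interval of length one.
\end{enumerate}
A norm with a subscript, $\|\cdot\|_a$, is the $\ell^a$ norm of a vector.

\section{Main Result}
\label{sec:main}
Call a law $p$ of $(U,V,X,Y,W)$ \emph{admissible} if $p_X=P_X$ and
\begin{equation}
\label{eq:adm}
p=p_{UV}\,p_{X|UV}\,p_{Y|UV}\,P_{W_x|X}\,P_{W_y|Y}.
\end{equation}
This is the Markov chain $W_x-X-(U,V)-Y-W_y$ with the given source and disclosure channels.

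\begin{thm}[Schieler and Cuff \cite{SC}]
\label{thm:main}
Let
\begin{equation}
\label{eq:region}
\Rcal^*(\pi)=\bigcup_p\left\{
\begin{aligned}
&(R,R_0,\Pi):\\
&R\ge I(X;U,V)\\
&R_0\ge I(W;V|U)\\
&\Pi\le\min_{z(u)}\E\,\pi(X,Y,z(U))
\end{aligned}\right\},
\end{equation}
where $p$ ranges over admissible laws with $|\Ucal|\le|\Xcal|+2$ and $|\Vcal|\le|\Xcal||\Ycal|(|\Xcal|+2)+1$. If $\pi$ is real-valued, then
\begin{equation*}
\Ravg=\Rwhp=\Rmin=\Rcal^*(\pi).
\end{equation*}
The equality $\Rwhp=\Rcal^*(\pi)$ also holds when $\pi$ may take the value $-\infty$.
\end{thm}

The proof shows in passing that $|\Vcal|\le|\Xcal||\Ycal|+1$ is enough. This matches the bound for channel synthesis in \cite{CuffSynthesis}.

\section{Achievability proof}
\label{sec:ach}

\subsection{Next-symbol lemma}
Let $S$ be a random symbol with law $p$, and let $A$, $B$, $T$ be functions of $S$. Think of $A$ as public, of $B\in\Bcal$ as a codeword entry, and of $T$ as what an observer sees. For a rate $r>0$, put $N=\lfloor2^{nr}\rfloor$, and let $Q$ be the law of the following experiment.
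\begin{itemize}
\item Draw a codebook $\Ccal$ with $n$ independent columns. Column $t$ consists of $A_t\sim p_A$ and of entries $B_t(1),\ldots,B_t(N)$ that, given $A_t$, are i.i.d.\ with law $p_{B|A=A_t}$.
\item Draw an index $L$ uniformly from $[N]$, independently of $\Ccal$.
\item Given $(\Ccal,L)$, draw $S_t\sim p_{S|A=A_t,B=B_t(L)}$ independently for $t\in[n]$. Let $T_t$ be the value of $T$ at $S_t$.
\end{itemize}
Throughout, $S_0$ is a constant, so $j=0$ below means that no extra symbol is revealed.

\begin{lemma}
\label{lem:next}
If $r>I(B;T|A)$, there is a $\gamma>0$ such that, for all $n$ and all $0\le j<i\le n$,
\begin{equation}
\label{eq:next}
\E_Q\big\|Q_{S_i|\Ccal,T^{i-1},S_j}-p_{S|A=A_i}\big\|\le2|\Bcal|^2\,2^{-\gamma n}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write the observations as $D=(D_1,\ldots,D_{i-1})$, where $D_t=S_t$ if $t=j$ and $D_t=T_t$ otherwise. Let $q(l)=Q(L=l\,|\,\Ccal,D)$ be the posterior of the index.

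\emph{Prediction is limited by $\|q\|_2$.} Columns $i,\ldots,n$ are independent of the triple formed by $L$, $D$, and the earlier columns. Hence $q$ is a function of $D$ and the earlier columns, and it is independent of column $i$. The posterior law of $B_i(L)$ is
\begin{equation*}
\mu(b)=\sum_{l=1}^N q(l)\,\mathbf{1}\{B_i(l)=b\}.
\end{equation*}
Given $(q,A_i)$, the indicators are i.i.d., so $\mu(b)$ has mean $p(b|A_i)$ and variance at most $\|q\|_2^2$. The two laws in \eqref{eq:next} arise by passing $\mu$ and $p_{B|A=A_i}$ through the same channel. The left side of \eqref{eq:next} is therefore at most
\begin{equation}
\label{eq:hash}
\sum_{b\in\Bcal}\E_Q\big|\mu(b)-p(b|A_i)\big|\le|\Bcal|\,\E_Q\|q\|_2 .
\end{equation}

\emph{The norm $\|q\|_2$ is small.} Let $Q'$ be the law of $(\Ccal,D)$ under which $\Ccal$ is drawn as before but, given $\Ccal$, the $D_t$ are drawn independently from $p(\cdot|A_t)$. Define
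\begin{equation*}
\Lambda(l)=\prod_{t<i}\frac{p(B_t(l)\,|\,A_t,D_t)}{p(B_t(l)\,|\,A_t)} .
\end{equation*}
By Bayes' rule, factor $t$ equals $p(D_t|A_t,B_t(l))/p(D_t|A_t)$, and so
\begin{equation}
\label{eq:density}
Q(l,\Ccal,D)=N^{-1}\Lambda(l)\,Q'(\Ccal,D).
\end{equation}
Thus $q=\Lambda/\|\Lambda\|_1$, and the law of $(\Ccal,D)$ has density $\|\Lambda\|_1/N$ with respect to $Q'$. For $s\in(0,1]$, it follows that
\begin{align}
\E_Q\|q\|_2&=N^{-1}\,\E_{Q'}\|\Lambda\|_2\nonumber\\
&\stackrel{(a)}{\le}N^{-1}\,\E_{Q'}\Big(\sum_l\Lambda(l)^{1+s}\Big)^{\frac1{1+s}}\nonumber\\
&\stackrel{(b)}{\le}\Big(N^{-s}\,\E_{Q'}\big[\Lambda(1)^{1+s}\big]\Big)^{\frac1{1+s}},\label{eq:arimoto}
\end{align}
where (a) is $\|\Lambda\|_2\le\|\Lambda\|_{1+s}$, and (b) uses Jensen's inequality and the symmetry among the $N$ indices.

Under $Q'$, the factors of $\Lambda(1)$ are independent, so the last expectation is a product over $t<i$. The term $t=j$, if present, is $\E_p[p(B|A)^{-s}]\le|\Bcal|$. Every other term is
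\begin{equation*}
\lambda(s)=\E_p\bigg[\Big(\frac{p(B|A,T)}{p(B|A)}\Big)^{s}\bigg].
\end{equation*}
Fix $r'$ with $I(B;T|A)<r'<r$. Since $\lambda(0)=1$ and $\lambda'(0)=I(B;T|A)\ln2$, some $s\in(0,1]$ satisfies $\lambda(s)\le2^{sr'}$. The product is then at most $|\Bcal|2^{nsr'}$. As $N\ge2^{nr-1}$, \eqref{eq:arimoto} gives
\begin{equation*}
\E_Q\|q\|_2\le2|\Bcal|\,2^{-\gamma n},\qquad\gamma=\frac{s(r-r')}{1+s}.
\end{equation*}
Substituting this in \eqref{eq:hash} proves the lemma.
\end{IEEEproof}

\subsection{Design of the codebook}
Fix an admissible law $p$ of $S=(U,V,X,Y,W)$ with $\Ucal$ and $\Vcal$ finite. Because the operational regions are closed, it is enough to achieve every real triple with $R>I(X;U,V)$, $R_0>I(W;V|U)$, and
\begin{equation*}
\Pi<\rho\triangleq\min_{z(u)}\E_p\,\pi(X,Y,z(U)).
\end{equation*}

For $t\in[n]$ and $m\in[2^{nR}]$, draw $u_t(m)\sim p_U$ independently. Given these, draw $v_t(m,k)\sim p_{V|U=u_t(m)}$ independently for all $t$, $m$, and $k\in[2^{nR_0}]$. Each such codebook defines an idealized law $Q$. Under it, $(M,K)$ is uniform and, given $(M,K)$, the symbols $S_t=(U_t,V_t,X_t,Y_t,W_t)$ are independent with
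\begin{equation*}
S_t\sim p_{S|U=u_t(M),\,V=v_t(M,K)}.
\end{equation*}
For $0\le j<i\le n$, define two functions of the codebook:
\begin{align}
\alpha_{ij}&=\E_Q\big\|Q_{S_i|M,W^{i-1},S_j}-p_{S|U=U_i}\big\|,\label{eq:alpha}\\
\beta_{ij}&=\E_Q\big\|Q_{S_i|K,X^{i-1},S_j}-p_S\big\|.\label{eq:beta}
\end{align}
Fixing either the message or the key leaves the experiment of Lemma~\ref{lem:next}, with the following identifications.
\begin{equation*}
\begin{array}{c|c|ccccc}
&\text{fixed}&A&B&T&L&r\\\hline
\alpha_{ij}&M=m&U&V&W&K&R_0\\
\beta_{ij}&K=k&\text{constant}&(U,V)&X&M&R
\end{array}
\end{equation*}
In the first case, $\Ccal$ consists of the entries $u_t(m)$ and $v_t(m,\cdot)$. In the second, it consists of the pairs $(u_t(\cdot),v_t(\cdot,k))$, which are i.i.d.\ with law $p_{UV}$. In both cases the rest of the codebook is independent of $(L,S^n)$ given $\Ccal$, so knowing it does not change the posterior of $S_i$.

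The two rate conditions of the lemma are exactly our assumptions on $R_0$ and $R$. Hence
\begin{equation*}
\delta_n\triangleq\sum_{0\le j<i\le n}(\alpha_{ij}+\beta_{ij})
\end{equation*}
has mean $O(n^22^{-\gamma n})$ over the random codebook, for some $\gamma>0$. For each $n$, fix a codebook of positive probability for which $\delta_n$ is at most its mean. From here on the codebook is deterministic, and $\delta_n\to0$.

\subsection{Encoder, decoder, and the induced distribution}
The encoder is $Q_{M|X^nK}$, defined arbitrarily where $Q(x^n,k)=0$. This is the likelihood encoder of \cite{SC}. The decoder is $Q_{Y^n|MK}$. Let $P$ be the law of $(K,X^n,M,Y^n,W^n)$ when this code runs on the true source.

By \eqref{eq:adm}, the law of the same variables under $Q$ is
\begin{equation*}
Q_{KX^n}\,Q_{M|X^nK}\,Q_{Y^n|MK}\prod_{t=1}^nP_{W_x|X}P_{W_y|Y},
\end{equation*}
and $P$ is this product with $Q_KP_X^n$ as its first factor. We pass from one first factor to the other through the laws $Q_{KX^i}P_X^{n-i}$, $0\le i\le n$. The triangle inequality gives
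\begin{align}
\|P-Q\|&=\big\|Q_KP_X^n-Q_{KX^n}\big\|\nonumber\\
&\le\sum_{i=1}^n\big\|Q_{KX^{i-1}}P_X-Q_{KX^i}\big\|\nonumber\\
&\le\sum_{i=1}^n\beta_{i0}\le\delta_n .\label{eq:PQ}
\end{align}

\subsection{Analysis of the three payoff criteria}
Rescale $\pi$ by an increasing affine map so that its finite values lie in $[0,1]$. Since $\rho>-\infty$, constant maps $z(u)$ show that $\pi(x,y,z)$ is finite whenever $p_{XY}(x,y)>0$. Only such pairs occur under $Q$, so $\pi_i\in[0,1]$ with $Q$-probability one. Let
\begin{equation}
\label{eq:gh}
g(u,z)=\E_p[\pi(X,Y,z)\,|\,U=u],\quad h(u)=\min_zg(u,z),
\end{equation}
so that $\rho=\E_p\,h(U)$. Fix any deterministic strategy, and put
\begin{equation*}
F_i=\pi_i-g(U_i,Z_i),\qquad G_i=h(U_i)-\rho,
\end{equation*}
with $F_0=G_0=1$. Under $Q$, these variables lie in $[-1,1]$ and
\begin{equation}
\label{eq:split}
\pi_i\ge\rho+F_i+G_i,\qquad i\in[n].
\end{equation}

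Let $0\le j<i\le n$. The triple $(M,W^{i-1},S_j)$ determines $U_i$, $Z_i$, and $F_j$. Given this triple, $F_i$ is a function of $S_i$ with values in an interval of length one and with mean zero under $p_{S|U=U_i}$. Its conditional mean under $Q$ is thus bounded in magnitude by the distance inside \eqref{eq:alpha}. In the same way, $S_j$ determines $G_j$, and $G_i$ has mean zero under $p_S$, so \eqref{eq:beta} applies. Therefore
\begin{equation}
\label{eq:corr}
|\E_Q\,F_iF_j|\le\alpha_{ij},\qquad|\E_Q\,G_iG_j|\le\beta_{ij}.
\end{equation}

\emph{The criteria} \textsc{min} \emph{and} \textsc{avg}. Here $\pi$ is real-valued. By \eqref{eq:PQ}, \eqref{eq:split}, and the case $j=0$ of \eqref{eq:corr},
\begin{equation*}
\E_P\,\pi_i\ge\E_Q\,\pi_i-\delta_n\ge\rho-2\delta_n
\end{equation*}
for every $i$ and every strategy. This proves \textsc{min}, and hence \textsc{avg}.

\emph{The criterion} \textsc{whp}. Use $(a+b)^2\le2a^2+2b^2$, expand the squares, and apply \eqref{eq:corr} with $j\ge1$ to get
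\begin{equation*}
\E_Q\bigg[\Big(\sum_{i=1}^nF_i+\sum_{i=1}^nG_i\Big)^2\bigg]\le4(n+\delta_n).
\end{equation*}
By \eqref{eq:PQ}, \eqref{eq:split}, and Chebyshev's inequality,
\begin{equation*}
P[\bar\pi<\Pi]\le\delta_n+\frac{4(n+\delta_n)}{n^2(\rho-\Pi)^2}.
\end{equation*}
The right side tends to zero and does not depend on the strategy. Only the probability of an event was transferred from $Q$ to $P$, so the bound remains valid when $\pi$ takes the value $-\infty$. Achievability is proved.

\subsection{Discussion: Why one extra symbol is enough}
When disclosure is noisy, the key may be too short to make all of $(X^n,Y^n)$ look memoryless given the message. Past payoffs are also hidden from the adversary, so a martingale argument has to condition on more than he sees. In \cite[Lemma~5]{SC}, the spare key rate pays for revealing a small fraction of the pairs $(X_t,Y_t)$, which leads to the sub-blocks. A second moment involves only two times at once, and the single symbol $S_j$ is all the extra conditioning that it needs.

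The same lemma covers the other parts of the original proof. The terms $\beta_{i0}$ give \eqref{eq:PQ}, which takes the place of soft covering in \cite[Lemmas~3 and~4]{SC}. The terms $\beta_{ij}$ also control the public codeword through the $G_i$, so no separate typicality argument is needed for it.

\section{Converse Proof}
\label{sec:conv}
Until Section~\ref{sec:inf}, $\pi$ is real-valued. By the second remark of Section~\ref{sec:prelim}, it suffices to prove $\Ravg\subseteq\Rcal^*(\pi)$.

\subsection{Single-letter bounds}
Take any $(n,R,R_0)$ code, and let $\Pi_n=\min_\sigma\E\,\bar\pi$. Let $J$ be uniform on $[n]$ and independent of the system. Following \cite{CuffFoil,SC}, set $(X,Y,W)=(X_J,Y_J,W_J)$ and
\begin{equation*}
U=(M,W^{J-1},J),\qquad V=K.
\end{equation*}
Given $(M,K)$, the pairs $(X^n,W_x^n)$ and $(Y^n,W_y^n)$ are independent. They remain so given also $W_x^{i-1}$ and $W_y^{i-1}$, and the disclosure noise at time $i$ is fresh. The law of $(U,V,X,Y,W)$ is therefore admissible. The communication rate satisfies
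\begin{align*}
nR\ge I(X^n;M|K)&\stackrel{(a)}{=}\sum_{i=1}^nI(X_i;M,K,X^{i-1})\\
&\stackrel{(b)}{\ge}\sum_{i=1}^nI(X_i;M,K,W^{i-1})\\
&\stackrel{(c)}{=}nI(X;U,V).
\end{align*}
Here (a) holds because $K,X_1,\ldots,X_n$ are independent, (b) uses the chain $X_i-(M,K,X^{i-1})-W^{i-1}$, and (c) uses the independence of $X_J$ and $J$. The key rate satisfies
\begin{align*}
nR_0\ge I(W^n;K|M)&=\sum_{i=1}^nI(W_i;K|M,W^{i-1})\\
&=nI(W;V|U).
\end{align*}
Finally, the maps $z(u)$ are exactly the deterministic strategies, so $\Pi_n=\min_{z(u)}\E\,\pi(X,Y,z(U))$.

\subsection{Cardinality bounds and closure}
We use the standard support reduction. If a nonempty polytope of probability vectors is defined by nonnegativity and $d$ linear equations, then any linear function is optimized at a vertex, and a vertex has at most $d$ nonzero entries.

First vary $p_U$ with $p_{VXYW|U}$ fixed. Preserve $P_X$ ($|\Xcal|$ equations, which imply normalization), $H(X|U,V)$, and $I(W;V|U)$. Maximize the payoff $\sum_up(u)h(u)$, with $h$ as in \eqref{eq:gh}. This leaves at most $|\Xcal|+2$ values of $U$.

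Next, for each $u$, vary $p_{V|U=u}$ on its support with $p_{XYW|UV}$ fixed. Preserve $p_{XY|U=u}$ ($|\Xcal||\Ycal|$ equations) and $H(X|V,U=u)$. This preserves the payoff, $I(X;U,V)$, and $p_{W|U=u}$. Consequently
\begin{equation*}
I(W;V|U=u)=\sum_vp(v|u)\,D_{\mathrm{KL}}(p_{W|u,v}\,\|\,p_{W|u})
\end{equation*}
is linear on the polytope, and we minimize it. At most $|\Xcal||\Ycal|+1$ values of $V$ remain for each $u$. Since $V$ appears only together with $U$, we may relabel them separately for each $u$ to get $|\Vcal|\le|\Xcal||\Ycal|+1$.

Both steps keep the law admissible, so $(R,R_0,\Pi_n)\in\Rcal^*(\pi)$. With the alphabets bounded, the admissible laws form a compact set on which the three functionals in \eqref{eq:region} are continuous. Thus $\Rcal^*(\pi)$ is closed. It therefore contains $(R,R_0,\Pi)$ whenever $\liminf_n\Pi_n\ge\Pi$, and so it contains $\Ravg$.

\subsection{Payoffs that take the value $-\infty$}
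\label{sec:inf}
In this case \textsc{whp} need not imply \textsc{avg}, so we truncate. For $a=1,2,\ldots$, let $\pi^{(a)}=\max\{\pi,-a\}$. Take a triple in $\Rwhp$ for the payoff $\pi$. Since $\pi^{(a)}\ge\pi$, the triple is also in $\Rwhp$ for $\pi^{(a)}$, and hence in $\Rcal^*(\pi^{(a)})$.

The laws $p$ that witness this last membership form nonempty compact sets that decrease with $a$, so some $p$ lies in all of them. This $p$ meets the two rate bounds, and $\E_p\,\pi^{(a)}(X,Y,z(U))\ge\Pi$ for every $a$ and every map $z(u)$. Letting $a\to\infty$ places the triple in $\Rcal^*(\pi)$. Theorem~\ref{thm:main} is proved.

\section{Conclusion}
The two rate constraints of Theorem~\ref{thm:main} have a common explanation in the idealized system. The bound $R>I(X;U,V)$ keeps the message from being guessed from the key and the source, and this makes the source look i.i.d. The bound $R_0>I(W;V|U)$ keeps the key from being guessed from the message and the disclosure, and this makes the disclosure useless for prediction. Lemma~\ref{lem:next} proves both statements, and the three payoff criteria follow from a first and a second moment.

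\appendix[Infinite disclosure alphabets]
Let the disclosure alphabets be arbitrary standard Borel spaces. Three points need comment.
\begin{enumerate}
\item In both uses of Lemma~\ref{lem:next}, $A$ and $B$ are still finite. So $\Lambda$ is defined as before, and \eqref{eq:density} is read as a statement about densities. The ratio in $\lambda(s)$ is bounded, and $(x^s-1)/s$ decreases to $\ln x$ as $s\downarrow0$. Monotone convergence gives the stated right derivative of $\lambda$ at $0$.
\item In the converse, $U$ may take infinitely many values. The quantities in the first support reduction are means of bounded functions of $U$, and the mean of a bounded random vector is a finite convex combination of its values. We may therefore make $U$ finite before that step.
\item The laws $P_{W|X=x,Y=y}$ have densities at most $1$ with respect to their sum, which is a finite measure. Writing $H(V|U,W)$ as an integral against this measure, dominated convergence shows that it is continuous in $p_{UVXY}$. Hence so is $I(W;V|U)$.
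\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, no.~4, pp.~656--715, 1949.

\bibitem{Yamamoto} H.~Yamamoto, ``Rate-distortion theory for the Shannon cipher system,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~3, pp.~827--835, 1997.

\bibitem{CuffPartial} P.~Cuff, ``A framework for partial secrecy,'' in \emph{Proc. IEEE GLOBECOM}, 2010. arXiv:1008.0602.

\bibitem{CuffFoil} P.~Cuff, ``Using a secret key to foil an eavesdropper,'' in \emph{Proc. Allerton Conf. Commun., Control, Comput.}, 2010. arXiv:1103.3746.

\bibitem{SC} C.~Schieler and P.~Cuff, ``Rate-distortion theory for secrecy systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, pp.~7584--7605, 2014. arXiv:1305.3905.

\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.

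\bibitem{HanVerdu} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~752--772, 1993.

\bibitem{CuffSynthesis} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7071--7096, 2013.

\bibitem{Satpathy} S.~Satpathy and P.~Cuff, ``Secure coordination with a two-sided helper,'' arXiv:1404.7164, 2014.

\bibitem{CuffCascade} P.~Cuff, ``Secrecy in cascade networks,'' arXiv:1411.0060, 2014.

\bibitem{Song} E.~C. Song, P.~Cuff, and H.~V. Poor, ``Joint source-channel secrecy using hybrid coding,'' arXiv:1504.05538, 2015.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. ACM Symp. Theory Comput.}, 1989, pp.~12--24.

\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, pp.~1915--1923, 1995.

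\bibitem{NZ} N.~Nisan and D.~Zuckerman, ``Randomness is linear in space,'' \emph{J. Comput. Syst. Sci.}, vol.~52, no.~1, pp.~43--52, 1996.

\bibitem{Arimoto} S.~Arimoto, ``On the converse to the coding theorem for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~3, pp.~357--359, 1973.

\bibitem{Yao} A.~C. Yao, ``Theory and applications of trapdoor functions,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 1982, pp.~80--91.
\end{thebibliography}

\end{document}
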